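\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Op}{Op}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}

\begin{document}
\title[The quantum Sabine law for thin barriers]
{The Quantum Sabine Law for Thin Barriers\\ without a Glancing Parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Galkowski's quantum Sabine law, which describes the
resonance free regions for $\delta$ and $\delta'$ potentials on the boundary of
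a smooth strictly convex domain. The proof works directly with the free Green
function. Its main tool is an $L^2$ bound for the dyadic pieces of this kernel,
deduced from H\"ormander's estimate by two integrations by parts. It needs no
Melrose--Taylor parametrix, intersecting Lagrangian distributions or
sheaf-valued symbols. For the $\delta$ potential we obtain the full law,
including potentials of the critical size $h^{-2/3}$ and symbols that vanish.
For the $\delta'$ potential of size $h^\alpha$ we extend the range
$\alpha>5/6$ to $\alpha>4/5$.
\end{abstract}
\maketitle

\section{Introduction}

A thin barrier, such as the ring of atoms in a quantum corral, holds a wave only
for a while, since each reflection lets part of it out. The usual models are
\[
-\Delta+\delta_\Gamma\otimes V\qquad\text{and}\qquad
-\Delta+\delta'_\Gamma\otimes V\partial_\nu ,
\]
where $\Gamma=\partial\Omega$ and $\nu$ is the outward normal. Throughout,
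$\Omega\Subset\R^d$, $d\ge2$, is smooth and strictly convex, meaning that its
second fundamental form is definite. The number $\lambda$ is a \emph{resonance}
if $(-\Delta-\lambda^2)u=0$ has solutions $u_1$ in $\Omega$ and $u_2$ outside,
not both zero, such that $u_2$ is outgoing and, on $\Gamma$,
\begin{align*}
u_1=u_2,\qquad &\partial_\nu u_1-\partial_\nu u_2+Vu_1=0,\tag{$\delta$}\\
\partial_\nu u_1=\partial_\nu u_2,\qquad &u_1-u_2+V\partial_\nu u_1=0,\tag{$\delta'$}
\end{align*}
respectively. The corresponding wave decays at the rate $-\Im\lambda$.

Ray dynamics predicts this rate. Let $h^{-1}$ be the frequency and let
$V=\Op(v)$ be a semiclassical pseudodifferential operator on $\Gamma$. On the
open unit coball bundle $B^*\Gamma$, let $\beta$ be the billiard ball map, $l(q)$
the length of the chord from $q$ to $\beta(q)$, and
$\theta=(1-|\xi|^2)^{1/2}$. A flat barrier reflects plane waves with coefficient
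\[
R=\frac{hv}{2i\theta-hv}\quad\text{for }(\delta),\qquad\qquad
R=\frac{iv\theta}{iv\theta-2h}\quad\text{for }(\delta').
\]
Put
\[
l_N=\frac1N\sum_{j=0}^{N-1}l\circ\beta^j,\qquad
r_N=\frac1N\sum_{j=1}^{N}\log|R\circ\beta^j|,\qquad
\mathcal I_N=\inf_{|\xi|<1-\eta}\Big(-\frac{r_N}{l_N}\Big).
\]
In time $Nl_N$ the amplitude of a wave packet is multiplied by $e^{Nr_N}$, so one
expects $-\Im\lambda\ge\mathcal I_N$. This is the quantum version of Sabine's law
from acoustics. To state it, fix $M>0$ and let $\Lambda(h)$ be the set of
resonances with $\Im\lambda\le0$ and $|\lambda-h^{-1}|\le M\log h^{-1}$.

\begin{theorem}[Quantum Sabine law: $\delta$ potential]\label{t:delta}
There is $\e_\Omega>0$ with the following property. Let
$V\in h^{-2/3}\Psi^0(\Gamma)$ satisfy $\sup|v|\le\e_\Omega h^{-2/3}$. Then there
is $\eta>0$ such that, for all $\e>0$ and $N_1\ge1$, and all sufficiently
small $h$,
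\[
-\Im\lambda\ge\max_{N\le N_1}\mathcal I_N-\e,\qquad\lambda\in\Lambda(h).
\]
\end{theorem}

\begin{theorem}[Quantum Sabine law: $\delta'$ potential]\label{t:prime}
Let $\alpha>4/5$ and let $V\in h^\alpha\Psi^0(\Gamma)$ be self-adjoint with
$v\ge ch^\alpha>0$. Then there is $\eta>0$ such that, for all $0<\e<1$ and
$N_1\ge1$, and all sufficiently small $h$,
\[
-\Im\lambda\ge(1-\e)\max_{N\le N_1}\mathcal I_N,\qquad\lambda\in\Lambda(h).
\]
\end{theorem}

Both bounds are sharp for constant potentials on the unit disk
(Appendix~\ref{a:disk}). With $\alpha>5/6$ in Theorem~\ref{t:prime}, these results
are due to Galkowski: they are Theorems 1.1 and 1.3 of \cite{G1}, in the precise
form of \cite[Chapter 5]{G1}. There $R$ is computed from a symbol of $V$ that is
defined modulo terms of locally lower order. The full symbol $v$ is one such
representative. The separate theorem of \cite{G1} on the existence of resonances
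for generic domains is not treated here.

The proof in \cite{G1} describes the free resolvent as a semiclassical
intersecting Lagrangian distribution and constructs a Melrose--Taylor parametrix
at complex energies. It also introduces sheaf-valued symbols to follow changes of
order. An alternative to the parametrix is sketched there, but only for $\delta$
potentials below the critical size. The sequel \cite{G2} adds a second microlocal
calculus to these tools and reaches stronger nonnegative $\delta$ potentials,
which we do not consider. The arguments of \cite{GS} and \cite[\S1.4]{G3} give
logarithmic resonance free regions, but not the full law.

Like \cite{GS,G1}, we reduce to an equation on $\Gamma$, and like \cite{G1} we
iterate it along billiard trajectories. Three changes shorten the proof.
\begin{enumerate}
\item We split the kernel at a small \emph{fixed} distance from the diagonal. The
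near part is bounded at all frequencies at once by Lemma~\ref{l:dyadic}. For the
$\delta$ potential this disposes of the glancing and elliptic regions together.
\item We apply the Fourier integral calculus only on fixed compact subsets of
$B^*\Gamma$. An inequality for products of polynomials controls its lower order
terms, however the order of the symbols varies.
\item For the $\delta'$ potential, an inequality between the real and imaginary
parts of the hypersingular operator prevents concentration at glancing.
\end{enumerate}

Several ingredients have precedents. For curves, the dyadic analysis of this
kernel about the scale $h^{1/3}$ is that of Burq--G\'erard--Tzvetkov
\cite[\S4]{BGT}; see Hu \cite{Hu} for restriction to curved hypersurfaces. Dyadic
bounds near a fold, and the device of freezing one variable, go back to
\cite{PS,GrS}. Hassell--Zelditch \cite{HZ} read off the quantized billiard map
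from the explicit kernel at real frequency. Rellich's identity is combined with
the weights $(1+h^2\Delta_\Gamma)_\pm^{1/2}$ and the double layer operator by
Barnett--Hassell--Tacy \cite{BHT}.

\subsection{Outline of the article}
Section~\ref{s:prelim} lists the standard facts that we use.
Section~\ref{s:layer} studies the layer operators, and Section~\ref{s:free} proves
the theorems. The proof of Theorem~\ref{t:delta} does not use
Sections~\ref{s:hyper} and~\ref{s:prime}.

\section{Preliminaries}\label{s:prelim}

\subsection{The billiard ball map}
Let $n=d-1$. For distinct $x,y\in\Gamma$ put
\[
\rho=|x-y|,\qquad \theta_x=(x-y)\cdot\nu_x/\rho,\qquad
\theta_y=(y-x)\cdot\nu_y/\rho .
\]
By strict convexity, $\theta_x$ and $\theta_y$ are comparable to $\rho$. The map
$\beta$ sends $(y,-d_y\rho)$ to $(x,d_x\rho)$, and $\theta_y,\theta_x$ are the
values of $\theta$ at these points. In $\R^d$ the mixed Hessian of $\rho$ is
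$-\rho^{-1}$ times the projection onto $(x-y)^\perp$. Hence, in orthonormal frames
on $\Gamma$,
\begin{equation}\label{e:det}
|\det\partial_x\partial_y\rho|=\rho^{-n}\theta_x\theta_y .
\end{equation}
The function $(x-y)\cdot(\nu_x+\nu_y)$ is smooth, $O(\rho^2)$, and antisymmetric
in $(x,y)$, so it is $O(\rho^3)$. Thus $\theta_x-\theta_y=O(\rho^2)$, which gives
\begin{equation}\label{e:drift}
1/(\theta\circ\beta^k)\le1/\theta+Ck .
\end{equation}

\subsection{Semiclassical preliminaries}
We write $S^k_\gamma$ for the symbols of order $k$ that lose $h^{-\gamma}$ with
each derivative, $0\le\gamma<\frac12$, and omit $\gamma=0$. The quantization $\Op$
is fixed and takes real symbols to symmetric operators. Smoothing operators of
size $O(h^\infty)$ are suppressed. By $\Psi_c$ we mean the operators in $\Psi^0$
whose wavefront set is a compact subset of $B^*\Gamma$. All norms are $L^2$ norms.
We use the following textbook facts.

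(F1) \emph{H\"ormander's estimate} \cite[\S IX.1]{St}. Let $\phi$ be real with
$\det\partial_x\partial_y\phi\ne0$ on the support of
$b\in C_c^\infty(\R^k\times\R^k)$. The operator with kernel $e^{i\mu\phi}b$ has norm
at most $C\mu^{-k/2}\|b\|_{C^{m}}$, where $m$ depends only on $k$. For a fixed
support, $C$ is uniform over bounded families of phases with determinant bounded
away from zero.

(F2) \emph{Pseudodifferential calculus} \cite[Chapters 4, 5, 13, 14]{Z}. This
includes elliptic parametrices, smooth functions of $h^2\Delta_\Gamma$, defect
measures, and the bound $\|\Op(p)\|\le\sup|p|+o(1)$ for $p\in S^0_\gamma$. It also
includes the sharp G\aa rding inequality: $\Re\Op(p)\ge-Ch^{1-2\gamma}$ if
$p\in S^1_\gamma$ and $\Re p\ge0$.

(F3) \emph{Fourier integral operators} \cite[Chapter 8]{GuS}. If $\phi$ generates
a canonical transformation, the kernel $(2\pi h)^{-n/2}e^{i\phi/h}b$ defines an
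operator $T$ quantizing it, whose principal symbol has modulus
$|b||\det\partial_x\partial_y\phi|^{-1/2}$. These moduli multiply under
composition, and $T^*T$ is pseudodifferential with the squared modulus as principal
symbol. By stationary phase, compositions have complete expansions for amplitudes in
$h^{-C}S^0_\gamma$. The coefficient of $h^j$ contains at most $2j$ derivatives of
the amplitudes, evaluated at corresponding points.

\section{Boundary Layer Operators}\label{s:layer}

\subsection{Layer potentials and reduction to the boundary}
Write $\lambda=h^{-1}+\zeta$ and $\tau=-\Im\lambda\ge0$, where
$|\zeta|\le M\log h^{-1}$. The free outgoing resolvent has kernel
\[
E(\rho)=\tfrac i4\big(\tfrac{\lambda}{2\pi\rho}\big)^{\frac{d-2}2}
\mathsf H^{(1)}_{\frac{d-2}2}(\lambda\rho).
\]
We normalize the single layer, double layer and hypersingular operators $S,K,H$ so
that their kernels off the diagonal are
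\begin{equation}\label{e:kernels}
h^{-1}E,\qquad \partial_{\nu_y}E=E'\theta_y,\qquad
h\partial_{\nu_x}\partial_{\nu_y}E
=h\Big(E''-\frac{E'}\rho\Big)\theta_x\theta_y-h\frac{E'}\rho\,\nu_x\cdot\nu_y .
\end{equation}
Here $H$ is $h$ times the normal derivative of the double layer potential. For
Laplace's equation this normal derivative is a classical pseudodifferential
operator $H^0$ with principal symbol $-|\xi|/2$ \cite[\S7.11]{T}. By the series for
the Hankel function, $S$ and $H-hH^0$ have integrable kernels, which are
$O(h^{-n}(\rho/h)^{1/2-n})$ for $\rho\le2h$. The radial functions in these kernels
obey the same bound after applying $\rho\partial_\rho$ or $h^{-1}\partial_\lambda$.
For $\rho\ge h/2$, the Hankel asymptotics give
\begin{equation}\label{e:hankel}
E^{(j)}(\rho)=h(2\pi h\rho)^{-n/2}(i\lambda)^je^{i\lambda\rho}\big(c_\lambda+e_j(\rho)\big),
\qquad(\rho\partial_\rho)^ke_j=O(h/\rho),
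\end{equation}
with $|c_\lambda|=\frac12|h\lambda|^{(d-3)/2}\to\frac12$. If $\Gamma$ is replaced
by a hyperplane and $\zeta=0$, then $S$ and $H$ are the Fourier multipliers
$i/(2\theta)$ and $i\theta/2$, where $\theta=i(|\xi|^2-1)^{1/2}$ for $|\xi|>1$.

To treat both potentials together, set
\[
(L,U,a)=\Big(S,\,-hV,\,\frac i{2\theta}\Big)\ \text{ for }(\delta),\qquad
(L,U,a)=\Big(H,\,h^{-1}V,\,\frac{i\theta}2\Big)\ \text{ for }(\delta').
\]
With $U=\Op(u)$ we have in both cases
\begin{equation}\label{e:R}
|R|=|ua|/|1-ua| .
\end{equation}
By Green's formula, a solution of $(\delta)$ is the single layer potential of
$f=\partial_\nu u_1-\partial_\nu u_2$, and a solution of $(\delta')$ is the double
layer potential of $f=u_2-u_1$. The remaining boundary condition reads
\[
Pf=0,\qquad P=I-UL .
\]
Hence $\lambda$ is a resonance exactly when $\ker P\ne0$. (The same computation
writes the perturbed resolvent in terms of the free resolvent and $P^{-1}$, so its
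poles are among these points.) The operator $P$ is Fredholm of index zero, because
$S$ is compact and $U^{-1}-H$ is elliptic with real principal symbol. So at a
resonance $\ker P^*\ne0$ as well. For $(\delta')$ both kernels consist of smooth
functions.

\subsection{High energy estimates}
For $r\ge h$, call $b(x,y)$ an \emph{amplitude of size $A$ at scale $r$} if it is
supported in $r/2\le\rho\le2r$ and $|\partial^\gamma b|\le C_\gamma Ar^{-|\gamma|}$.
Let $T_b$ be the operator on $\Gamma$ with kernel $(hr)^{-n/2}e^{i\rho/h}b$.

\begin{lemma}\label{l:dyadic}
If $b$ has size $1$ at scale $r$, then
$\|T_b\|\le C\min\big((r/h)^{1/2},\,r^{-1}\big)$. The constant is controlled
linearly by finitely many of the $C_\gamma$.
\end{lemma}

\begin{proof}
For $r$ bounded below this follows from (F1) and \eqref{e:det}, so let $r$ be
small. Take a partition of unity with bounded overlap at scale $cr$, where $c$ is
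small and fixed. Each piece interacts with boundedly many others. We may therefore
assume that $x$ and $y$ lie within $cr$ of points $x_0$ and $y_0$. Write $\Gamma$ as
a graph over $T_{y_0}\Gamma$, with first axis along the projection of $x_0-y_0$, and
rescale:
\[
x=(rs,r^2F(s)),\qquad y=(rt,r^2F(t)),\qquad s=(s_1,s'),\quad t=(t_1,t').
\]
Put $\phi=\rho/r$, $\Theta=\theta_y/r$ and $\mu=r/h$. If $\mathrm{II}>0$ is the
second fundamental form at $y_0$, then $F=\frac12\mathrm{II}+O(r)$, and so, in
$C^\infty$,
\begin{equation}\label{e:limit}
\phi=|s-t|+O(r^2),\qquad \Theta=\frac{\mathrm{II}(s-t)}{2|s-t|}+O(r).
\end{equation}
We have $\|T_b\|\le C\mu^{n/2}\|T\|$, where $T$ has kernel $e^{i\mu\phi}$ times an
amplitude bounded in $C_c^\infty$. It suffices to prove
\begin{equation}\label{e:TT}
\|TT^*\|\le C\mu^{1-n}(1+\mu r^2)^{-1}.
\end{equation}

The kernel of $TT^*$ has the form
\[
\int e^{i\mu\Phi}p(s,\tilde s,t)\,dt,\qquad\Phi=\phi(s,t)-\phi(\tilde s,t).
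\]
Fix $s_1,\tilde s_1$ and regard this as the kernel of an operator $I_p$ on
$L^2(\R^{n-1})$. For any smooth $p$ with the same support,
\begin{equation}\label{e:slice}
\|I_p\|\le C\mu^{1-n}\|p\|_{C^m}
\end{equation}
with some fixed $m$. Indeed, expanding $p$ in a Fourier series reduces this to the
case $p=p_1(s)p_2(\tilde s)p_3(t)$. Then $I_p$ is an integral over $t_1$ of products
of two operators on $L^2(\R^{n-1})$. Each has norm $O(\mu^{(1-n)/2})$ by (F1), since
$\partial_{s'}\partial_{t'}\phi$ is close to $-|s-t|^{-1}I$. (For $n=1$,
\eqref{e:slice} is trivial.)

We claim that there is a vector field $Z(s,\tilde s,t)$, bounded in $C^\infty$, with
\begin{equation}\label{e:field}
Z\cdot\nabla_t\Phi=r^2(s_1-\tilde s_1).
\end{equation}
Let $\xi=-\nabla_t\phi(s,t)$ and let a tilde denote evaluation at $(\tilde s,t)$, so
that $\nabla_t\Phi=\tilde\xi-\xi$. At $r=0$, by \eqref{e:limit}, $\xi'$ gives
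coordinates for the direction of $s-t$, and $\Theta^2$ is positive and homogeneous
of degree two in $s-t$. Hence $s\mapsto(\Theta^2,\xi')$ is a local diffeomorphism,
uniformly for small $r$. If $c$ is small, Taylor's formula for its inverse gives
\[
s_1-\tilde s_1=A_1(\Theta^2-\tilde\Theta^2)+A'\cdot(\xi'-\tilde\xi')
\]
with $A_1,A'$ bounded in $C^\infty$. In the metric $g$ of $\Gamma$ at $y$ we have
$|\xi|_g^2=1-r^2\Theta^2$, so
\[
r^2(\Theta^2-\tilde\Theta^2)=\la\tilde\xi+\xi,\tilde\xi-\xi\ra_g .
\]
These two identities prove \eqref{e:field}.

Integrating by parts twice with \eqref{e:field} gives
$(\mu r^2(s_1-\tilde s_1))^2I_p=I_{p'}$, with $p'$ bounded in $C_c^\infty$. By
\eqref{e:slice},
\[
\|I_p\|\le C\mu^{1-n}\big(1+\mu r^2|s_1-\tilde s_1|\big)^{-2}.
\]
Schur's test in the bounded variables $s_1,\tilde s_1$ now gives \eqref{e:TT}.
\end{proof}

Fix $\chi\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$. For any of our
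operators, let $L_{<r}$ be obtained by multiplying the kernel by $\chi(\rho/r)$, and
let $L_{>r}=L-L_{<r}$. For $h\le r'<r''$, the difference $L_{<r''}-L_{<r'}$ is a sum
of pieces $L_r$ at dyadically spaced scales $r'<r\le r''$. Sums over $r$ always refer
to such scales. By \eqref{e:kernels} and \eqref{e:hankel}, the pieces $S_r,K_r,H_r$
have the form $T_b$, with amplitudes of size
\begin{equation}\label{e:sizes}
e^{3|\zeta|r},\qquad re^{3|\zeta|r},\qquad(r^2+h/r)e^{3|\zeta|r},
\end{equation}
respectively.

\begin{corol}\label{c:S}
There is $C_\Omega$, independent of $M$, such that
$\|S_{<\delta}\|\le C_\Omega h^{-1/3}$ when $3M\delta\le\frac16$ and $h$ is small.
\end{corol}

\begin{proof}
Schur's test gives $\|S_{<h}\|\le C$. By Lemma~\ref{l:dyadic}, the pieces with
$|\zeta|r\le1$ contribute at most
\[
C\sum_{r\le h^{1/3}}(r/h)^{1/2}+C\sum_{r>h^{1/3}}r^{-1}\le Ch^{-1/3}.
\]
The others contribute at most $C|\zeta|h^{-1/6}=o(h^{-1/3})$.
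\end{proof}

\subsection{The layer operators away from glancing}

\begin{lemma}\label{l:away}
Let $L$ be $S$ or $H$.

{\rm(i)} For fixed $\delta>0$, $L_{>\delta}$ is a Fourier integral operator
quantizing $\beta$ and microlocalized on the chords with $l\ge\delta$. Its amplitude
is $e^{i\zeta\rho}$ times a function bounded in $C^\infty$, and its principal symbol
has modulus
\[
(1+o(1))\,(1-\chi(l/\delta))\,|a\cdot(a\circ\beta)|^{1/2}e^{\tau l}.
\]

{\rm(ii)} Let $\K=\{|\xi|\le1-c\}$ and let $\delta$ be small, depending on $c$. There
is $A\in\Psi_c$, with symbol $a+o(1)$ on $\K$, such that $(L_{<\delta}-A)X$ and
$X(L_{<\delta}-A)$ are $O(h^\infty)$ for all $X\in\Psi_c$ microlocalized in $\K$.
\end{lemma}

\begin{proof}
Part (i) follows from (F3), \eqref{e:det}, \eqref{e:kernels} and \eqref{e:hankel}.

For (ii), work in local coordinates and put
$p(x,\xi)=e^{-ix\cdot\xi/h}L_{<\delta}(e^{iy\cdot\xi/h})(x)$. It suffices to show
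that, near $\K$, $p$ is bounded in $C^\infty$ and tends to $a$. This gives the
assertion with $X$ on the right. The other follows by transposition, since the
kernel is symmetric.

In the piece $L_r$ substitute $y=x+rw$. The phase becomes
\[
\frac rh\Big(\frac{\rho(x,x+rw)}r+w\cdot\xi\Big).
\]
The function in parentheses is uniformly smooth in $(x,w,\xi)$. Its $w$-gradient is
bounded away from zero, because that of $\rho/r$ has length $1+O(r)$ in the metric at
$x$. By \eqref{e:kernels} and \eqref{e:hankel}, all $(x,w)$-derivatives of the
amplitude are $O(e^{3|\zeta|r})$, and
$e^{3|\zeta|r}\le h^{-3Mr}\le C(r/h)^{3M}$. Integration by parts shows that this piece
contributes $O((h/r)^\infty)$ to $p$, with all derivatives.

In $L_{<h}$ substitute $y=x+hw$. The kernel becomes a compactly supported
distribution in $w$ that is bounded with all its $x$-derivatives and converges to its
counterpart on the tangent plane. For the integrable kernels this follows from the
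bounds stated before \eqref{e:hankel}. For $hH^0$ it follows because its rescaled
symbol is $O(\la\xi\ra)$, with all $x$-derivatives, and tends to $-|\xi|/2$.

Thus $p$ is bounded in $C^\infty$. Each piece with $r/h$ fixed converges to its flat
counterpart as $h\to0$. By dominated convergence, $p$ tends to the flat multiplier $a$.
\end{proof}

\subsection{The hypersingular operator near glancing}\label{s:hyper}
This subsection is needed only for $(\delta')$. We assume $\Re\lambda=h^{-1}$ and put
$r_*=h^{3/5}$. By Lemma~\ref{l:dyadic} and \eqref{e:sizes},
$\|H_r\|\le C(r+(h/r)^{1/2})e^{3\tau r}$. Summing separately over $r\le h^{1/3}$ and
$r>h^{1/3}$ gives
\begin{equation}\label{e:middle}
\|H_{<\delta}-H_{<r_*}\|\le C\big(h^{1/5}+\delta e^{3\tau\delta}\big).
\end{equation}

\begin{lemma}\label{l:flat}
We have $\Re H_{<r_*}\le Ch^{1/5}$. If $X\in\Psi_c$, then $H_{<r_*}X=O(1)$ and
$X\Re H_{<r_*}=O(h^{1/5})$.
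\end{lemma}

\begin{proof}
For $y$ near $x$, let $w$ be the projection of $x-y$ onto $T_x\Gamma$. Let $H^\flat$
have kernel
\[
\chi(|w|/r_*)\,(2\pi h)^{-n}\int_{T_x\Gamma}e^{iw\cdot\xi/h}\,\frac{i\theta}2\,d\xi .
\]
This is a pseudodifferential operator with principal symbol $p\in S^1_{2/5}$, the
convolution of $i\theta/2$ with a real Schwartz approximate identity of width
$h/r_*=h^{2/5}$. The function $\Re(i\theta/2)=-\frac12(|\xi|^2-1)_+^{1/2}$ is
nonpositive and vanishes on $B^*\Gamma$. It changes by $O(t^{1/2}+t)$ over a distance
$t$. Hence $\Re p\le Ch^{1/5}$, and $\Re p=O(h^\infty)$ on compact subsets of
$B^*\Gamma$. By (F2), all three assertions hold for $H^\flat$.

It remains to compare $H^\flat$ with $H_{<r_*}$. Off the diagonal, the kernel of
$H^\flat$ is the cutoff times $-hE'(|w|)/|w|$, with $\zeta=0$. Also
$|w|=\rho(1+O(\rho^2))$ and $\nu_x\cdot\nu_y=1+O(\rho^2)$. So at a scale
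$h\le r\le Cr_*$ the difference has an amplitude of size
\[
r^2+\frac hr\Big(\frac{r^3}h+\tau r\Big)=O(h\log h^{-1}).
\]
By Lemma~\ref{l:dyadic} these pieces sum to $O(h^{4/5}\log h^{-1})$.

In the innermost piece, split off the Laplace part of each operator. The integrable
remainders differ by $O(h\log h^{-1})$, by the mean value theorem and Schur's test.
The Laplace parts have the same principal symbol, so they differ by $h$ times a fixed
classical operator of order zero. That operator is bounded and has kernel
$O(\rho^{-n})$. After multiplying its kernel by $\chi(\rho/h)$, its norm is therefore
$O(\log h^{-1})$. Altogether $\|H_{<r_*}-H^\flat\|=o(h^{1/5})$.
\end{proof}

Let $D=1+h^2\Delta_\Gamma$, with positive and negative parts $D_\pm\ge0$.

\begin{lemma}\label{l:root}
If $b$ has size $1$ at scale $r$, then
\[
\|D_+^{1/2}T_b-T_{\theta_xb}\|+\|D_-^{1/2}T_b\|\le C\min(1,h/r^3).
\]
\end{lemma}

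\begin{proof}
Since $1-|d_x\rho|^2=\theta_x^2$, differentiating the kernel gives
\begin{equation}\label{e:DT}
DT_b=T_{\theta_x^2b}+(h/r)T_{b'},
\end{equation}
where $b'$ has size $1$. If $r^3\le h$, Lemma~\ref{l:dyadic} gives
$\||D|^{1/2}T_b\|^2\le\|T_b\|\|DT_b\|\le C$ and $\|T_{\theta_xb}\|\le C$, as required.

Let $r^3>h$. Put $\tilde D=D/r^2$ and $\vartheta=\theta_x^2/r^2$. On the support of
$b$, $\vartheta$ takes values in a fixed compact interval $J\subset(0,\infty)$.
Differentiating $e^{i(t-t')\tilde D}T_{e^{it'\vartheta}b}$ in $t'$ and using
\eqref{e:DT} and Lemma~\ref{l:dyadic}, we get
\[
\|e^{it\tilde D}T_b-T_{e^{it\vartheta}b}\|\le C\la t\ra^Chr^{-4}.
\]
By Fourier inversion, $G(\tilde D)T_b=T_{G(\vartheta)b}+O(hr^{-4})$ for
$G\in C_c^\infty(\R)$. This extends to $G(t)=t_\pm^{1/2}$. To see this, take
$\varphi\in C_c^\infty((0,\infty))$ equal to $1$ on $J$. Then $G\varphi\in C_c^\infty$,
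while
\[
(G(1-\varphi))(\tilde D)T_b
=\frac{G(\tilde D)}{\tilde D+i}\,(1-\varphi(\tilde D))\,T_{b''}=O(hr^{-4}),
\]
because $T_{b''}=(\tilde D+i)T_b$ has an amplitude of size $1$. Multiplying by $r$
finishes the proof.
\end{proof}

\begin{prop}\label{p:flux}
Let $\lambda=h^{-1}$, let $f$ be smooth with $\|f\|=1$, and put
$\mathcal F=\Im\la Hf,f\ra$. Then $\mathcal F\ge0$ and
\begin{equation}\label{e:flux1}
\Re\la Hf,f\ra\le C\mathcal F^{1/2}+Ch^{1/5}.
\end{equation}
For each $\psi\in C_c^\infty(B^*\Gamma;[0,1])$ we also have, uniformly in $f$,
\begin{equation}\label{e:flux2}
\|\Op(\psi\theta^{-1/2})Hf\|\le(1+o(1))\mathcal F^{1/2}+C_\psi h^{1/5}.
\end{equation}
\end{prop}

\begin{proof}
For $j=0,1$, let $\E_j:L^2(\mathbb S^n)\to L^2(\Gamma)$ have kernel
$(2\pi h)^{-n/2}(\nu_x\cdot\omega)^je^{ix\cdot\omega/h}$. A bar on an operator will
denote conjugation of its kernel. Differentiating the classical identity
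\[
E-\bar E=\frac{ih}2(2\pi h)^{-n}\int_{\mathbb S^n}e^{i(x-y)\cdot\omega/h}\,d\omega
\]
gives $K-\bar K=\frac12\E_0\E_1^*$ and $\Im H=\frac14\E_1\E_1^*$. Thus
$\mathcal F=\frac14\|F\|^2$, where $F=\E_1^*f$.

By \eqref{e:kernels} and \eqref{e:hankel}, the amplitude of $H_r$ is $i\theta_x$ times
that of $K_r$, up to an amplitude of size $h/r$. Moreover
$\sum_{r>r_*}(h/r)^{1/2}\le Ch^{1/5}$ and $\sum_r\min(r,h/r^2)\le Ch^{1/3}$. So
Lemmas~\ref{l:dyadic} and~\ref{l:root} give
\[
H_{>r_*}=iD_+^{1/2}K_{>r_*}+O(h^{1/5}),\qquad D_-^{1/2}K_{>r_*}=O(h^{1/3}).
\]
They also give $D_\pm^{1/2}K_r=O(r)$ for $r\le r_*$. The kernel of $(K-\bar K)_{<h}$ is
smooth at scale $h$ and of size $h^{1-n}$. By Schur's test this operator is $O(h)$, and
remains so after applying $D$. Since $H^*=\bar H$, we conclude that
$D_-^{1/2}\E_0\E_1^*=O(h^{1/3})$ and
\begin{equation}\label{e:factor}
H=\tfrac i4\big(\E_1+D_+^{1/2}\E_0\big)\E_1^*+\Re H_{<r_*}+O(h^{1/5}).
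\end{equation}

The function $w=\E_0F$ extends to a solution of $(h^2\Delta+1)w=0$ on $\R^d$. Writing
the sphere locally as a graph and applying Plancherel's theorem on hyperplanes gives
$\|w\|_{L^2(\Omega)}+\|h\nabla w\|_{L^2(\Omega)}\le C\|F\|$. Let $Z$ be a smooth
extension of $\nu$. The divergence of
\[
2h^2\Re\big((Z\cdot\nabla\bar w)\nabla w\big)+Z\big(|w|^2-|h\nabla w|^2\big)
\]
is $O(|w|^2+|h\nabla w|^2)$. Integrating over $\Omega$ gives Rellich's bound
$\|h\partial_\nu w\|^2+\la Dw,w\ra\le C\|F\|^2$ on $\Gamma$. Hence
\[
\|D_+^{1/2}w\|^2=\la Dw,w\ra+\|D_-^{1/2}w\|^2\le C\|F\|^2+Ch^{2/3}.
\]
With \eqref{e:factor} and Lemma~\ref{l:flat}, this proves \eqref{e:flux1}.

Microlocally in $B^*\Gamma$, $D_+^{1/2}$ is pseudodifferential with symbol $\theta$. So
$Q=\Op(\psi\theta^{-1/2})(\E_1+D_+^{1/2}\E_0)$ has phase $x\cdot\omega$ and amplitude
$\psi\theta^{-1/2}(\nu\cdot\omega+\theta)+O(h)$, supported where
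$\theta=|\nu\cdot\omega|\ge c$. The mixed Hessian of the phase has determinant
$\pm\theta$. By (F1), the $O(h)$ term therefore has norm $O(h)$. The leading amplitude
is $2\psi\theta^{1/2}$ where $\nu\cdot\omega>0$ and vanishes elsewhere. On that set the
phase generates a canonical transformation, which sends an oriented line to the point
of $B^*\Gamma$ where it leaves $\Omega$. By (F3), $\|Q\|\le2+o(1)$. Now \eqref{e:flux2}
follows from \eqref{e:factor} and Lemma~\ref{l:flat}.
\end{proof}

\section{Dynamical Resonance Free Regions}\label{s:free}

Both theorems are proved by contradiction. All limits are taken along a sequence
$h\to0$ with $\lambda\in\Lambda(h)$, on which the asserted bound fails for one fixed
$N$. The number $\eta$ will be chosen independently of this sequence, of $N$ and of $\e$.

\subsection{The hyperbolic region}
In this subsection we consider $(\delta)$, or $(\delta')$ with $\alpha\ge1$. Then
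$u\in S^0$, and $1-ua$ is elliptic on compact subsets of $B^*\Gamma$. Indeed, $u\to0$ in
the first case and $ua$ is imaginary in the second. Put
\[
\Pi_k=\prod_{j=1}^k|R\circ\beta^j|\,e^{\tau l\circ\beta^{j-1}}=e^{k(r_k+\tau l_k)} .
\]
The factors $e^{\tau l}$ may be large powers of $h^{-1}$, and $u$ may vanish. We first
check that principal symbols still control norms.

\begin{lemma}\label{l:product}
Fix $k$, an open set $\mathcal O\Subset B^*\Gamma$ and $\psi\in C_c^\infty(\mathcal O)$.
Suppose that $\Pi_k\le1$ on $\mathcal O$. Let $Z\in\Psi_c$ and
$T=(UL_{>\delta}Z)^k\Op(\psi)$. Then $\|T\|^2\le\sup t_0+o(1)$, where $t_0$ is the
principal symbol of $T^*T$ given by {\rm(F3)}, with $u$ as the symbol of $U$.
\end{lemma}

\begin{proof}
Polynomials of bounded degree satisfy $\prod_{j=1}^k\|p_j\|\le C\|\prod_{j=1}^kp_j\|$ in
any fixed norms. This follows by compactness, as a product of nonzero polynomials is
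nonzero. Let $q\in\operatorname{supp}\psi$ and let $\mathcal B\subset\mathcal O$ be the
coordinate ball of radius $h^{1/4}$ about $q$. Apply the inequality to Taylor
polynomials of the $u\circ\beta^j$ of high degree, with $\mathcal B$ rescaled to the unit
ball. For every $J$ we obtain
\[
\prod_{j=1}^k|\partial^{\gamma_j}(u\circ\beta^j)(q)|
\le Ch^{-\sum|\gamma_j|/4}\Big(\sup_{\mathcal B}\prod_{j=1}^k|u\circ\beta^j|+h^J\Big).
\]
The weight $e^{\tau kl_k}$ is $O(h^{-C})$ and varies by a bounded factor on $\mathcal B$.
Also $|u|\le C|R|$ on compact sets, by \eqref{e:R}. Since $\Pi_k\le1$, taking $J$ large
gives
\begin{equation}\label{e:poly}
e^{\tau kl_k(q)}\prod_{j=1}^k|\partial^{\gamma_j}(u\circ\beta^j)(q)|
\le Ch^{-\sum|\gamma_j|/4}.
\end{equation}

By (F3), the full symbol of $T^*T$ has an expansion $\sum h^mt_m$. Each term of
$\partial^\gamma t_m$ is bounded by a product of two left-hand sides of \eqref{e:poly},
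times one factor $O(\log h^{-1})$ for each derivative that falls on an exponential
$e^{i\zeta\rho}$ or its conjugate. There are at most $2m+|\gamma|$ derivatives in all.
Hence $h^mt_m\in h^{m/2}S^0_{1/4}$, and (F2) gives the result.
\end{proof}

\begin{prop}\label{p:hyp}
Suppose that $\tau\le\mathcal I_N-\e$. Suppose also that, on each compact subset of
$\{1-2\eta<|\xi|<1\}$,
\begin{equation}\label{e:short}
\Pi_1\le\tfrac12\quad\text{for small }h.
\end{equation}
If $P^*g=0$ and $\|g\|=1$, then $Xg\to0$ for every $X\in\Psi_c$.
\end{prop}

\begin{proof}
On $\{|\xi|<1-\eta\}$ we have $\Pi_N\le e^{-\e Nl_N}\le\gamma$ for some fixed
$\gamma\in[\frac12,1)$. A \emph{move} will mean either $N$ reflections starting in
$\{|\xi|<1-\eta\}$, or one reflection starting in $\{|\xi|>1-2\eta\}$. Some move is
possible from every point.

Fix a neighborhood $\mathcal O\Subset B^*\Gamma$ of the wavefront set of $X$, and an
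integer $J$. Let $\mathcal O_k\subset\mathcal O$ be the set of points from which some
sequence of $J$ moves has $k$ reflections in all. The sets $\mathcal O_k$,
$J\le k\le JN$, are open, are independent of $h$, and cover $\mathcal O$. On
$\mathcal O_k$ we have $\Pi_k\le\gamma^J$ for small $h$. Choose
$\psi_k\in C_c^\infty(\mathcal O_k;[0,1])$ with sum $1$ near the wavefront set of $X$, and
put $Y_k=\Op(\psi_k)$.

The first $JN$ iterates of $\overline{\mathcal O}$ lie in the interior of some
$\K=\{|\xi|\le1-c\}$. Take $\delta$ and $A$ as in Lemma~\ref{l:away}(ii), with $l>2\delta$
on $\K$. Let $Z\in\Psi_c$ be a microlocal inverse of $I-UA$ on $\K$, and put
$T=UL_{>\delta}Z$. Then
\[
PZT^jY_k=T^jY_k-T^{j+1}Y_k+O(h^\infty),\qquad0\le j<k .
\]
Since $g$ is orthogonal to the range of $P$, it follows that
\begin{equation}\label{e:iterate}
Y_k^*g=(T^kY_k)^*g+O(h^\infty).
\end{equation}

By Lemma~\ref{l:away} and \eqref{e:R}, the principal symbol of $T^kY_k$ has modulus
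\[
(1+o(1))\,\psi_k\,\Pi_k\,\frac{e\circ\beta^k}{e},\qquad e=|1-ua|\,|a|^{-1/2}.
\]
For $(\delta)$, $e\to(2\theta)^{1/2}$ locally uniformly. For $(\delta')$, $e$ is comparable
to $\theta^{-1/2}$. In both cases \eqref{e:drift} shows that, for small $h$,
$(e\circ\beta^k)/e\le Ck^{1/2}$ on $\mathcal O$, with $C$ independent of $k$ and $J$. By
\eqref{e:iterate} and Lemma~\ref{l:product},
\[
\limsup\|Xg\|\le C\sum_k\limsup\|Y_k^*g\|\le C(JN)^{3/2}\gamma^J .
\]
Now let $J\to\infty$.
\end{proof}

\subsection{The delta potential}

\begin{proof}[Proof of Theorem~\ref{t:delta}]
Take $\e_\Omega=1/(2C_\Omega)$, with $C_\Omega$ from Corollary~\ref{c:S}. Choose $\eta$ so
that $Ml\le\frac14$ where $|\xi|>1-2\eta$. On compact subsets of that region,
$\Pi_1=O(h^{1/3-1/4})$, so \eqref{e:short} holds.

Suppose that $\tau\le\mathcal I_N-\e$ along a sequence, and take $g\in\ker P^*$ with
$\|g\|=1$. Let $\delta=1/(18M)$, and let $X\in\Psi_c$ equal $I$ microlocally near the compact
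set $\{l\ge\delta\}$. Then $S_{>\delta}(I-X)=O(h^\infty)$ by Lemma~\ref{l:away}(i), and
$Xg\to0$ by Proposition~\ref{p:hyp}. The identity $\la P(I-X)g,g\ra=0$ therefore gives
\[
1+o(1)=\big|\la US_{<\delta}(I-X)g,g\ra\big|
\le(\e_\Omega+o(1))h^{1/3}\cdot C_\Omega h^{-1/3}=\tfrac12+o(1),
\]
a contradiction.
\end{proof}

\subsection{The delta prime potential}\label{s:prime}

\begin{proof}[Proof of Theorem~\ref{t:prime}]
Here $u=v/h$ and
\begin{equation}\label{e:logR}
-\log|R|=\tfrac12\log\big(1+4(u\theta)^{-2}\big)\le2(u\theta)^{-2}.
\end{equation}
Suppose that $\tau\le(1-\e)\mathcal I_N$ along a sequence. Replacing $h$ by $1/\Re\lambda$
preserves the hypotheses on $V$. It changes $u$ on compact sets, and hence $\mathcal I_N$, by
a factor $1+o(1)$. After halving $\e$ and increasing $M$ by one, we may thus assume that
$\Re\lambda=h^{-1}$.

Put $\kappa=h^{1-\alpha}$ and $W=U^{-1}$. Then $W\in\kappa\Psi^0$ is self-adjoint and
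$W\ge c_0\kappa$ for some $c_0>0$. Evaluating $-r_N/l_N$ on a diameter of $\Omega$, where
$\theta=1$, gives
\begin{equation}\label{e:apriori}
\tau\le\mathcal I_N\le C_0\kappa^2,
\end{equation}
with $C_0$ depending only on $\Omega$ and $V$.

\smallskip
\emph{The case $\alpha\ge1$.} By \eqref{e:logR}, $\mathcal I_N\ge c>0$, so
$\tau\le\mathcal I_N-c\e$. Also $\Pi_1\le Ch^{\alpha-1}\theta e^{\tau l}$. If $\alpha>1$, choose
$\eta$ so that $Ml\le(\alpha-1)/2$ where $|\xi|>1-2\eta$. If $\alpha=1$, then $\tau\le C_0$ and
any small $\eta$ will do. In both cases \eqref{e:short} holds.

Take $g\in\ker P^*$ with $\|g\|=1$, and put $f=Ug/\|Ug\|$. Then $(W-H)^*f=0$. Since $\kappa U$
is elliptic, Proposition~\ref{p:hyp} shows that $Xf\to0$ for all $X\in\Psi_c$. By
\eqref{e:middle} and Lemma~\ref{l:flat}, we can fix $\delta$ so small that, for small $h$,
\[
\Re H_{<\delta}\le\tfrac12c_0\kappa,\qquad H_{<\delta}X=O(\kappa)\quad(X\in\Psi_c).
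\]
Let $X=I$ microlocally near $\{l\ge\delta\}$. Then
\[
0=\Re\la(W-H)(I-X)f,f\ra=\Re\la(W-H_{<\delta})f,f\ra+o(\kappa)
\ge\tfrac12c_0\kappa+o(\kappa),
\]
a contradiction.

\smallskip
\emph{The case $\frac45<\alpha<1$.} Now $h^{1/5}\ll\kappa\ll1$. Take $f$ with
$H(\lambda)f=Wf$ and $\|f\|=1$. After passing to a subsequence,
$\tau/\kappa^2\to\tau_0\le C_0$, the functions $2(\kappa u\theta)^{-2}$ converge locally
uniformly on $B^*\Gamma$ to some $p\ge c\theta^{-2}$, and $f$ has a defect measure $\mu$ on
$B^*\Gamma$. We claim that the finite measure $m=\theta\mu$ is $\beta$-invariant and nonzero,
and that
\begin{equation}\label{e:balance}
\int p\,dm\le\tau_0\int l\,dm .
\end{equation}

From now on $H$ denotes the operator at the real frequency $h^{-1}$. Write
\[
H(\lambda)=H+\tau H',\qquad H'=-i\int_0^1(\partial_\lambda H)(h^{-1}-it\tau)\,dt .
\]
Differentiating in $\lambda$ multiplies the sizes \eqref{e:sizes} by $O(r)$, and
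$H'_{<h}=O(h)$ by Schur's test. So Lemma~\ref{l:dyadic} gives $\|H'\|\le C$ and
$\|H'_{<\delta}\|\le C\delta$. In particular,
\begin{equation}\label{e:Hf}
Hf=Wf-\tau H'f=Wf+O(\kappa^2)\to0 .
\end{equation}
Let $\psi\in C_c^\infty(B^*\Gamma)$ and let $\delta'$ be small, depending on $\psi$. By
\eqref{e:Hf} and Lemma~\ref{l:away}(ii),
\begin{equation}\label{e:bounce}
\Op(\psi)H_{>\delta'}f=-\tfrac i2\Op(\psi\theta)f+o(1).
\end{equation}
Taking squared norms and using Lemma~\ref{l:away}(i), we find
$\int(|\psi|^2\theta)\circ\beta\,dm=\int|\psi|^2\theta\,dm$. Thus $m$ is invariant.

Since $\tau\to0$, the amplitude of $H'_{>\delta}$ is $\rho$ times that of $H_{>\delta}$, up to
$o(1)$ in $C^\infty$. Put $l_\delta=l(1-\chi(l/\delta))$. For small $\delta'$ we then have
\[
H'_{>\delta}=\Op(l_\delta\circ\beta^{-1})H_{>\delta'}+o(1).
\]
By \eqref{e:bounce} and invariance, $\la H'_{>\delta}f,f\ra\to-\frac i2\int l_\delta\,dm$. Let
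$\delta\to0$ and use \eqref{e:Hf}. As $W$ is self-adjoint, we obtain
\[
\kappa^{-2}\mathcal F=\kappa^{-2}\Im\la Hf,f\ra\longrightarrow\frac{\tau_0}2\int l\,dm .
\]
On the other hand, \eqref{e:flux1} and \eqref{e:Hf} give
$c_0\kappa\le C\mathcal F^{1/2}+o(\kappa)$. Hence $m\ne0$. Dividing \eqref{e:flux2} by $\kappa$,
squaring, and using \eqref{e:Hf} gives
\[
\frac12\int\psi^2p\,dm\le\frac{\tau_0}2\int l\,dm .
\]
Letting $\psi\uparrow1$ proves \eqref{e:balance}.

Finally, let $\varphi=p\circ\beta-\tau_0l$. This function is bounded below, and
$\int\varphi\,dm\le0$ by \eqref{e:balance}. Choose $\eta$, depending only on $\Omega$ and $V$, so
that $\varphi\ge1$ where $|\xi|\ge1-\eta$. Where $|\xi|<1-\eta$, the assumption
$\tau\le(1-\e)\mathcal I_N$ and \eqref{e:logR} give
\[
\sum_{j=0}^{N-1}\varphi\circ\beta^j\ge\e\sum_{j=1}^Np\circ\beta^j\ge c\e .
\]
Cut any trajectory into moves of length $1$ or $N$ accordingly, with fewer than $N$ steps left
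over. This shows that $\sum_{j<k}\varphi\circ\beta^j\ge c'k-C'$ on all of $B^*\Gamma$, with $c'>0$.
For large $k$, integration against $m$ gives $\int\varphi\,dm>0$, a contradiction.
\end{proof}

\appendix
\section{Model Cases}\label{a:disk}

Let $\Omega$ be the unit disk in $\R^2$. Let $V$ be a positive constant times a power of $h$,
satisfying the hypotheses of one of the theorems. Then $\theta\circ\beta=\theta$ and $l=2\theta$, so
$-r_N/l_N$ equals
\[
\frac1{4\theta}\log\Big(1+\frac{4\theta^2}{u^2}\Big)\ \text{ for }(\delta),\qquad
\frac1{4\theta}\log\Big(1+\frac4{u^2\theta^2}\Big)\ \text{ for }(\delta').
\]
For small $h$, both functions decrease in $\theta$ on the range $|\xi|<1-\eta$. Hence
$\mathcal I_N=-\frac12\log|R_*|$ for every $N$, where $R_*=(iu/2)/(1-iu/2)$.

On constants, $S$ and $H$ act as multiplication by
$\frac{i\pi}{2h}J_0(\lambda)\mathsf H^{(1)}_0(\lambda)$ and
$\frac{i\pi h}2\lambda^2J_1(\lambda)\mathsf H^{(1)}_1(\lambda)$. By
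$2J_k=\mathsf H_k^{(1)}+\mathsf H_k^{(2)}$ and the Hankel asymptotics, these numbers equal
\[
\tfrac i2\big(1+e_1\mp ie^{2i\lambda}(1+e_2)\big),
\]
where the $e_j$ are holomorphic in $\lambda$ and $O(h\log h^{-1})$. As $u$ is real, the equation
$P1=0$ becomes
\[
e^{-2i\lambda}=\mp iR_*\big(1+O(h\log h^{-1})\big).
\]
Without the error term, this has a solution with $|\Re\lambda-h^{-1}|\le\pi/2$ and
$-\Im\lambda=\mathcal I_N$. For large $M$, Rouch\'e's theorem gives $\lambda\in\Lambda(h)$ with
\[
-\Im\lambda=\mathcal I_N+O(h\log h^{-1}).
\]
Since $\mathcal I_N\ge ch^{2/5}$, the error is both $o(1)$ and $o(\mathcal I_N)$. So both theorems
are sharp.

\end{document}
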